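\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}

\title{A short proof of uniqueness and non-uniqueness for steady aggregation-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delgadino, Yan and Yao proved that an aggregation-diffusion equation with an attractive potential and diffusion exponent $m\geq 2$ has at most one steady state of unit mass, up to translation. We give a short, self-contained proof. Its key step writes the interaction energy of two concentric uniform balls in $\R^n$ as a spherical mean of a subharmonic function in $\R^{n+2}$. The convexity behind the theorem then follows from the divergence theorem, and uniqueness follows by subtracting the equations of two steady states. No interpolation curve or higher regularity is needed. We also prove the required radial symmetry directly, and obtain the companion non-uniqueness theorem for $1<m<2$ by a fixed point argument.
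\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stationary solutions of
\begin{equation}\label{eq:evolution}
\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla(W*\rho))\quad\text{in }\R^n,
\end{equation}
where $n\geq1$, $m>1$, and the potential $W$ is radial and increasing. The equation models a population whose members attract each other at a distance and resist crowding. Whether the mass determines the equilibrium was decided by Delgadino, Yan and Yao \cite{DYY}: it does when $m\geq2$, and it need not when $1<m<2$. Our purpose is to give simpler proofs of these facts.

\subsection{Previous results}
We recall only the work closest to ours, and refer to \cite{DYY} for existence and for the gradient flow structure of \eqref{eq:evolution}.

\smallskip
\noindent$\bullet$ \emph{Radial symmetry.}
Using continuous Steiner symmetrization, Carrillo, Hittmeir, Volzone and Yao \cite[Theorem 2.2]{CHVY} showed that steady states are radially decreasing about some point, provided the singularity of $W$ is at most Newtonian. More singular Riesz kernels were treated in \cite{CHMV}. For general singular potentials, \cite{DYY} appeals to an adaptation of that proof.

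\smallskip
\noindent$\bullet$ \emph{Uniqueness in special cases.}
Uniqueness was obtained for convex potentials in \cite{McCann}, and, in the diffusion-dominated regime, for the Newtonian potential in \cite{LY} and for Riesz potentials in \cite{CHMV,CCH,CGHMV}. For $m=2$ and regular kernels it follows from the Krein--Rutman theorem \cite{BDF,Kaib}.

\smallskip
\noindent$\bullet$ \emph{General attractive potentials.}
The proof in \cite{DYY} joins two steady states by a curve along which their \emph{height functions} vary linearly, and it has two substantial parts. The first shows that the energy is convex along the curve, by reducing to step potentials and computing a Hessian explicitly from volumes of intersections of balls. The second shows that the energy has zero derivative at the endpoints. It requires the steady states to be compactly supported, smooth inside their supports and non-degenerate at their maxima, and it requires regularity estimates for the curve. Quantitative refinements by Shu \cite{Shu} and Deng \cite{Deng} build on the same curve and the same convexity result. We are not aware of another proof for general $W$. Non-uniqueness is derived in \cite{DYY} from the long-time behavior of solutions to \eqref{eq:evolution}.

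\subsection{The results}
We work with the following assumptions, where $r=|x|$.

\smallskip
\noindent(W1) $W\in C^\infty(\R^n\setminus\{0\})$ is radial and \emph{attractive}, meaning that $W'(r)>0$ for $r>0$.

\noindent(W2) $W'(r)\leq C_wr^{k-1}$ on $(0,1)$, for some $k>-n$ and $C_w>0$.

\noindent(W3) $W'$ is bounded on $(1,\infty)$.

\smallskip
Steady states are defined in Definition~\ref{def:steady}. The main theorem is \cite[Theorem 1.1]{DYY}, without the doubling condition (W4) that is assumed there.

\begin{theorem}\label{thm:uniqueness}
Let $m\geq2$ and let $W$ satisfy \textup{(W1)--(W3)}. Then any two steady states of \eqref{eq:evolution} in $\mathcal P(\R^n)\cap L^\infty(\R^n)$ are translates of each other.
\end{theorem}

The second theorem shows that the condition $m\geq 2$ is sharp. It is \cite[Theorem 1.2]{DYY}, with the hypotheses $k\geq2-n$ and $k>-n(m-1)$ relaxed to $k>1-n$.

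\begin{theorem}\label{thm:nonuniqueness}
Let $1<m<2$ and $R_0>0$, and let $W_0$ satisfy \textup{(W1)} and \textup{(W2)} with $k>1-n$. Then $W_0$ agrees in $B_{R_0}$ with an attractive potential $\widetilde W\in C^\infty(\R^n\setminus\{0\})\cap W^{1,\infty}(B_{R_0}^c)$ for which \eqref{eq:evolution} admits infinitely many radially decreasing steady states in $\mathcal P(\R^n)\cap L^\infty(\R^n)$.
\end{theorem}

\subsection{Strategy of proof}
We keep two ideas of \cite{DYY}, though we use none of its results. One is to slice a radially decreasing density into horizontal layers, indexed by the mass below them. The other is the discovery that the interaction energy $J(\xi,\eta)$ of two layers of unit mass is convex in their heights $\xi$ and $\eta$. What is new is how this convexity is proved and how it is used.

To prove it, we view the uniform measure on a ball of $\R^n$ as the projection of the uniform measure on a sphere of $\R^{n+2}$. This device goes back to Archimedes, and is familiar from work on Khinchin inequalities \cite{KK,BC}. It turns an attractive potential into a subharmonic one, and $-\partial_\xi J$ into the integral of a positive function over a ball. The radius of this ball is determined by $\xi$ and its center by $\eta$. Moving the center changes the integral more slowly than increasing the radius does, and this makes the Hessian of $J$ positive definite. The result can be seen as a two-variable version of F.~Riesz's convexity theorem for spherical means (see \cite{AG}).

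To use it, we integrate the stationary equation over each layer. This gives an equation for the height function which is strictly monotone when $m\geq2$, and so has at most one solution.

For radial symmetry we follow \cite{CHVY} in cutting the superlevel sets into parallel chords, and in using the fact that the force between two chords pulls their midpoints together. However, we do not move the chords. In a steady state the total force along each chord is zero, and a weighted sum of these identities shows that all midpoints are aligned.

For $m<2$ we modify the tail of the potential repeatedly, as in \cite{DYY}, so as to create flatter and flatter steady states. We find each of them by Schauder's theorem, without solving \eqref{eq:evolution}.

\subsection{Notations}
We write $\mathcal P(\R^n)$ for the set of probability densities, $B_R$ for the open ball of radius $R$ about $0$ in $\R^n$, and $c_n=|B_1|$. Radial functions are identified with their profiles, and \emph{radially decreasing} means radial and non-increasing. The pressure is
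\[
P(a):=\tfrac{m}{m-1}a^{m-1}.
\]
For $\xi>0$, the uniform probability density of height $\xi$ on a centered ball is
\[
u_\xi:=\xi\,1_{B_{R_\xi}},\qquad R_\xi:=(c_n\xi)^{-1/n}.
\]
Note that (W1) and (W2) give $W\in L^1_{loc}(\R^n)$, and $r^nW(r)\to0$ as $r\to0$.

\section{Definition and properties of the layer decomposition}

\subsection{The height function}
Let $\rho\in\mathcal P(\R^n)$ be continuous and radially decreasing. The mass below height $t$,
\begin{equation}\label{eq:mass}
s(t):=\int_0^t|\{\rho>\tau\}|\,d\tau,
\end{equation}
is an increasing bijection from $[0,\rho(0)]$ to $[0,1]$. Its inverse $h$ is the \emph{height function} of \cite{DYY}. For $0<s<1$ we set $\xi(s):=|\{\rho>h(s)\}|^{-1}$, so that $\{\rho>h(s)\}=B_{R_{\xi(s)}}$.

\begin{lemma}\label{lem:height}
For all $s\in(0,1)$ and $x\in\R^n$,
\begin{gather}
h(s)=\int_0^s\xi(\sigma)\,d\sigma,\qquad \rho(x)=\int_0^1u_{\xi(\sigma)}(x)\,d\sigma,\label{eq:layers}\\
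\int_{\{\rho>h(s)\}}\big(P(\rho)-P(h(s))\big)\,dx=\int_s^1P'(h(\sigma))\,d\sigma.\label{eq:pressure}
\end{gather}
In particular, $\xi\in L^1(0,1)$.
\end{lemma}

\begin{proof}
The substitution \eqref{eq:mass} gives $\int_0^{\rho(0)}F(t)\,dt=\int_0^1F(h(\sigma))\xi(\sigma)\,d\sigma$ for every Borel function $F\geq0$. Take $F(t)$ to be $1_{\{t<h(s)\}}$, then $1_{\{t<\rho(x)\}}$, and then $1_{\{t>h(s)\}}P'(t)\,|\{\rho>t\}|$.
\end{proof}

\subsection{Interaction energy of two layers}
For $W$ satisfying (W1) and (W2), define the symmetric function
\[
J(\xi,\eta):=\iint W(x-y)u_\xi(x)u_\eta(y)\,dxdy=\xi\int_{B_{R_\xi}}W*u_\eta\,dx,\qquad \xi,\eta>0.
\]
The function $(W*u_\eta)(x)$ is radial in $x$ and continuous in $(x,\eta)$. Since $|B_{R_\xi}|=1/\xi$, the product rule gives
\begin{equation}\label{eq:dJ}
\partial_1J(\xi,\eta)=\int_{B_{R_\xi}}\big((W*u_\eta)(x)-(W*u_\eta)(R_\xi)\big)\,dx.
\end{equation}
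This is continuous in $(\xi,\eta)$, so by symmetry $J\in C^1((0,\infty)^2)$. The next proposition is the key step, and is proved in Section~\ref{sec:convex}.

\begin{proposition}\label{prop:convex}
The function $J$ is strictly convex on $(0,\infty)^2$, and $\partial_1J<0$.
\end{proposition}

\section{Steady states and the uniqueness proof}

\subsection{Definition and basic properties}
Let $m>1$ and assume (W1)--(W3). For $0<\delta<1$, the truncation $W_\delta:=\max\{W,W(\delta)\}$ is Lipschitz on $\R^n$, and
\begin{equation}\label{eq:trunc}
\|W-W_\delta\|_1=c_n\int_0^\delta r^nW'(r)\,dr\leq C\delta^{n+k}.
\end{equation}
Hence for $\rho\in\mathcal P(\R^n)\cap L^\infty(\R^n)$ the integral
\begin{equation}\label{eq:V}
V(x):=\int_{\R^n}\big(W(x-y)-W(y)\big)\rho(y)\,dy
\end{equation}
converges absolutely, with a locally uniform bound in $x$. It differs from $W*\rho$ by a constant whenever the latter is defined, and the drift in \eqref{eq:evolution} is understood as $\nabla V$.

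\begin{definition}\label{def:steady}
A density $\rho\in\mathcal P(\R^n)\cap L^\infty(\R^n)$ is a steady state if $\rho^m\in H^1_{loc}$, $\nabla V\in L^1_{loc}$, and
\begin{equation}\label{eq:steady}
\nabla\rho^m=-\rho\nabla V
\end{equation}
as distributions. When $k<1-n$, it is also required that $\rho\in C^{0,\alpha}(\R^n)$ for some $\alpha\in(1-k-n,1)$.
\end{definition}

This includes all steady states in the sense of \cite[Definition 3.1]{DYY}, where a moment condition is imposed as well.

\begin{lemma}\label{lem:basic}
Let $\rho$ be a steady state.
\begin{enumerate}
\item[\textup{(a)}] $V\in C^1(\R^n)$, $\nabla V$ is bounded, and $\nabla W_\delta*\rho\to\nabla V$ uniformly as $\delta\to0$.
\item[\textup{(b)}] $\rho$ is continuous and tends to $0$ at infinity, and $P(\rho)+V$ is locally constant in $\{\rho>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $V_\delta$ by \eqref{eq:V} with $W_\delta$ in place of $W$. Then $\nabla V_\delta=\nabla W_\delta*\rho$ is bounded and continuous, and $\|V-V_\delta\|_\infty\leq C\delta^{n+k}$ by \eqref{eq:trunc}.

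We have $|\rho(x-z)-\rho(x)|\leq C|z|^\alpha$ for some $\alpha>1-k-n$. This is assumed if $k<1-n$, holds with $\alpha=0$ if $k>1-n$, and is checked below if $k=1-n$. Since $\nabla W$ is odd, for $\delta'<\delta$ we get
\[
|\nabla V_{\delta'}(x)-\nabla V_\delta(x)|=\Big|\int_{\delta'<|z|<\delta}\nabla W(z)\big(\rho(x-z)-\rho(x)\big)\,dz\Big|\leq C\delta^{\,n+k-1+\alpha},
\]
which proves (a). By \eqref{eq:steady}, $\rho^m$ is now Lipschitz. Being integrable, it tends to $0$ at infinity. Dividing \eqref{eq:steady} by $\rho$ in the open set $\{\rho>0\}$ gives $\nabla(P(\rho)+V)=0$ there, which proves (b).

It remains to show that $\rho$ is H\"older continuous when $k=1-n$. In this case $\|\nabla V_\delta\|_\infty\leq C(1+|\log\delta|)$, and the choice $\delta=|x-y|$ gives $|V(x)-V(y)|\leq C|x-y|^{1/2}$ for $|x-y|<1$. On almost every line parallel to a coordinate axis, $\rho^m$ and $V$ are locally absolutely continuous, and by \eqref{eq:steady} the sum $P(\rho)+V$ is constant on each interval where $\rho>0$. On such a line $P(\rho)$ is continuous and vanishes off these intervals, so it obeys the same H\"older bound as $V$. Thus $P(\rho)$, and with it $\rho$, has a H\"older continuous representative.
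\end{proof}

The reduction to radial densities is proved in Section~\ref{sec:symmetry}.

\begin{proposition}\label{prop:radial}
Every steady state has a radially decreasing translate.
\end{proposition}

\subsection{Uniqueness proof}
We first rewrite the stationary equation in terms of $h$ and $\xi$.

\begin{lemma}\label{lem:balance}
If $\rho$ is a radially decreasing steady state, then
\begin{equation}\label{eq:balance}
\int_s^1P'(h(\sigma))\,d\sigma+\int_0^1\partial_1J(\xi(s),\xi(\sigma))\,d\sigma=0\qquad\text{for all }s\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=R_{\xi(s)}$. On $\overline{B_R}$ we have $\rho\geq h(s)>0$, with $\rho=h(s)$ on the boundary. So Lemma~\ref{lem:basic}(b) gives
\[
\int_{B_R}\big(P(\rho)-P(h(s))\big)\,dx+\int_{B_R}\big(V(x)-V(R)\big)\,dx=0.
\]
The first integral is \eqref{eq:pressure}. In the second, insert $\rho=\int_0^1u_{\xi(\sigma)}\,d\sigma$ into \eqref{eq:V}, and use Fubini's theorem and \eqref{eq:dJ}.
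\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:uniqueness}}}]
Let $\rho_0,\rho_1$ be steady states. By Proposition~\ref{prop:radial} we may take them radially decreasing. Let $h_i,\xi_i$ be the associated functions, and put $z_i:=(\xi_i(s),\xi_i(\sigma))$.

Since $m\geq2$, the function $P'(a)=ma^{m-2}$ is non-decreasing. As $\partial_1J<0$, equation \eqref{eq:balance} shows that $\int_0^1|\partial_1J(z_i)|\,d\sigma\leq P'(\rho_i(0))$ for all $s$. Together with $\xi_i\in L^1(0,1)$, this makes the integrals below absolutely convergent.

Subtract the two equations \eqref{eq:balance}, multiply by $\xi_1(s)-\xi_0(s)$, and integrate in $s$. In the first term, use $\int_0^\sigma(\xi_1-\xi_0)\,ds=h_1(\sigma)-h_0(\sigma)$. In the second, symmetrize in $(s,\sigma)$ using the symmetry of $J$. The result is
\[
\int_0^1\big(P'(h_1)-P'(h_0)\big)(h_1-h_0)\,d\sigma+\frac12\int_0^1\!\!\int_0^1\big(\nabla J(z_1)-\nabla J(z_0)\big)\cdot(z_1-z_0)\,dsd\sigma=0.
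\]
The first integrand is nonnegative. By Proposition~\ref{prop:convex}, the second is positive wherever $z_1\neq z_0$. Hence $\xi_1=\xi_0$ almost everywhere, and $\rho_1=\rho_0$ by \eqref{eq:layers}.
\end{proof}

\section{Convexity and radial symmetry}

\subsection{Convexity of the two-layer energy}\label{sec:convex}
Let $\Pi:\R^{n+2}\to\R^n$ be the projection onto the first $n$ coordinates. Parametrize the unit sphere $\mathbb S^{n+1}\subset\R^{n+2}$ by $(x,f\cos\theta,f\sin\theta)$, where $x\in B_1$ and $f=\sqrt{1-|x|^2}$. The area element is $f\sqrt{1+|\nabla f|^2}\,dxd\theta=dxd\theta$. This gives $|\mathbb S^{n+1}|=2\pi c_n$, and Archimedes' theorem:
\begin{equation}\label{eq:arch}
\text{if $\Theta$ is uniformly distributed on $\mathbb S^{n+1}$, then $\Pi\Theta$ is uniformly distributed on $B_1$.}
\end{equation}

\begin{proof}[\textbf{\textup{Proof of Proposition~\ref{prop:convex}}}]
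Write $R=R_\xi$ and $r=R_\eta$, and suppose for now that $R\neq r$. Fix a unit vector $e\in\R^{n+2}$. Let $\BB\subset\R^{n+2}$ be the ball with center $re$ and radius $R$, and let $\nu$ be its outer normal. Note that $0\notin\partial\BB$.

\smallskip
\noindent\textbf{Step 1. $J$ is a spherical mean of a subharmonic function.}
Let $g(a)$ be the average of $W$ over $B_a$, and set $G(X):=g(|X|)$ for $X\in\R^{n+2}\setminus\{0\}$. Take $\Theta,\Omega$ independent and uniform on $\mathbb S^{n+1}$, and let $Z=R\Theta-r\Omega$. By \eqref{eq:arch}, $J(\xi,\eta)=\E\,W(\Pi Z)$. The law of $Z$ is rotation invariant. So, by \eqref{eq:arch} again, $\Pi Z$ is uniform on $B_{|Z|}$ conditionally on $|Z|$. Therefore
\begin{equation}\label{eq:mean}
J(\xi,\eta)=\E\,G(Z)=\E\,G(re+R\Theta),
\end{equation}
where in the last step we conditioned on $\Omega$ and rotated $-\Omega$ to $e$.

Differentiating $a^ng(a)=n\int_0^aW(t)t^{n-1}dt$ gives $ag'+ng=nW$, and hence $ag''+(n+1)g'=nW'$. In other words, in $\R^{n+2}\setminus\{0\}$,
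\[
\Delta G=n\kappa,\qquad\text{where }\kappa(X):=\frac{W'(|X|)}{|X|}>0.
\]
By (W2), $\kappa\in L^1_{loc}(\R^{n+2})$. The flux of $\nabla G$ through $\{|X|=a\}$ is a constant multiple of $a^{n+1}g'(a)=na^n(W(a)-g(a))$, which tends to $0$ with $a$. So the divergence theorem applies to $\nabla G$ on $\BB$, even if $0\in\BB$.

\smallskip
\noindent\textbf{Step 2. The first derivative.}
Since $dR/d\xi=-\frac{c_n}{n}R^{n+1}$ and $|\partial\BB|=2\pi c_nR^{n+1}$, differentiating \eqref{eq:mean} yields
\begin{equation}\label{eq:key}
\partial_1J(\xi,\eta)=-\frac1{2\pi n}\int_{\partial\BB}\nabla G\cdot\nu\,dS=-\frac1{2\pi}\int_{\BB}\kappa\,dX.
\end{equation}
By continuity, the first and last expressions also agree when $R=r$. In particular $\partial_1J<0$.

\smallskip
\noindent\textbf{Step 3. The Hessian.}
In \eqref{eq:key}, $\xi$ affects only the radius of $\BB$, and $\eta$ only its center. Thus for $R\neq r$,
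\[
\partial_{11}J=\frac{c_nR^{n+1}}{2\pi n}\int_{\partial\BB}\kappa\,dS,\qquad
\partial_{12}J=\frac{c_nr^{n+1}}{2\pi n}\int_{\partial\BB}\kappa\;\nu\cdot e\,dS.
\]
As $\kappa>0$ and $|\nu\cdot e|<1$ almost everywhere, we obtain the first of the inequalities
\[
|\partial_{12}J|<(r/R)^{n+1}\,\partial_{11}J,\qquad|\partial_{12}J|<(R/r)^{n+1}\,\partial_{22}J,
\]
and the second follows from the symmetry of $J$. Multiplying them shows that the Hessian of $J$ is positive definite off the diagonal $\{\xi=\eta\}$.

Any line other than the diagonal meets it at most once. Since $J\in C^1$, it follows that $J$ is strictly convex along such a line. On the diagonal, $\frac{d}{d\xi}J(\xi,\xi)=-\frac1\pi\int_\BB\kappa\,dX$ is strictly increasing, because the balls with center $Re$ and radius $R$ are nested and shrink as $\xi$ grows.
\end{proof}

\subsection{Radial symmetry}\label{sec:symmetry}

\begin{proof}[\textbf{\textup{Proof of Proposition~\ref{prop:radial}}}]
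Write $x=(x_1,x')$, where $x'$ is absent if $n=1$. By Lemma~\ref{lem:basic}(b), the set $\{x_1:\rho(x_1,x')>t\}$ is open and bounded for each $x'$ and $t>0$. A component $I$ of this set, labeled by $(x',t)$, will be called a \emph{chord}, and $c(I)$ denotes its midpoint. Let $\mu$ be the measure on chords obtained by summing over components and integrating in $dx'dt$. (The endpoints of the chord through $(x,t)$ are semicontinuous in $(x,t)$, so everything below is measurable.) For bounded Borel $f$, the layer cake formula reads
\begin{equation}\label{eq:cake}
\int_{\R^n}f\rho\,dx=\int\!\!\int_If(x_1,x')\,dx_1\,d\mu(I);\qquad\text{in particular, }\int|I|\,d\mu(I)=1.
\end{equation}
At both ends of a chord we have $\rho=t$, and $P(\rho)+V$ is constant along its closure. Hence
\begin{equation}\label{eq:force}
\int_I\partial_1V(x_1,x')\,dx_1=0\qquad\text{for every chord }I.
\end{equation}

Let $K_\delta(z):=\partial_1W_\delta(z)=1_{\{|z|>\delta\}}W'(|z|)z_1/|z|$. For chords $I$ over $x'$ and $\tilde I$ over $y'$, set
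\begin{align*}
F_\delta(I,\tilde I)&:=\int_I\int_{\tilde I}K_\delta(x_1-y_1,x'-y')\,dy_1dx_1\\
&\phantom{:}=\int_0^\infty K_\delta(\tau,x'-y')\big[\,|I\cap(\tilde I+\tau)|-|I\cap(\tilde I-\tau)|\,\big]\,d\tau.
\end{align*}
This is antisymmetric in $(I,\tilde I)$ and bounded by $\|K_\delta\|_\infty|I||\tilde I|$. Suppose that $d:=c(I)-c(\tilde I)>0$. The overlap of two intervals of given lengths is a non-increasing function of the distance between their midpoints, and $|d-\tau|<d+\tau$. So the bracket is nonnegative. It is positive for $\tau$ slightly below $d+\frac12(|I|+|\tilde I|)$, where only the first overlap is nonempty. Consequently, as $\delta\downarrow0$, $F_\delta(I,\tilde I)$ is nonnegative and increases to a limit in $(0,\infty]$.

Put $\psi(I):=\arctan c(I)$. By antisymmetry and \eqref{eq:cake},
\[
\frac12\iint\big(\psi(I)-\psi(\tilde I)\big)F_\delta(I,\tilde I)\,d\mu(\tilde I)d\mu(I)=\int\psi(I)\int_I(K_\delta*\rho)(x_1,x')\,dx_1\,d\mu(I).
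\]
The right side tends to $0$ as $\delta\downarrow0$, by Lemma~\ref{lem:basic}(a) and \eqref{eq:force}. The integrand on the left is nonnegative, and it increases to a positive limit whenever $c(I)\neq c(\tilde I)$. By monotone convergence, $\mu$-almost all chords have the same midpoint $c$. By the layer cake formula and continuity, $\rho(x_1,x')$ is therefore a non-increasing function of $|x_1-c|$ for every $x'$.

The same argument applies in each direction $e$, and gives a hyperplane of symmetry $\{x\cdot e=c_e\}$. Translate $\rho$ so that $c_e=0$ for the $n$ coordinate directions. Then $\rho$ is even, so for any $e$ it is also symmetric about $\{x\cdot e=-c_e\}$, and thus invariant under translation by $4c_ee$. Integrability forces $c_e=0$. Hence $\rho$ is invariant under all reflections fixing the origin, so it is radial, and its profile is non-increasing.
\end{proof}

This completes the proof of Theorem~\ref{thm:uniqueness}.

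\section{Non-uniqueness for $1<m<2$}

\subsection{Adding a wide well}
Fix a radially decreasing $\phi\in C_c^\infty(B_1)$ that equals $1$ on $B_{1/2}$ and has average at least $3/4$ over $B_1$. Let $\phi_L(x):=\phi(x/L)$.

\begin{lemma}\label{lem:well}
Let $1<m<2$ and $\epsilon,b_0>0$. Let $U\in L^1(\R^n)$ be negative and satisfy \textup{(W1)--(W3)} with $k>1-n$. Then for all large $L$, the potential $U-\epsilon\phi_L$ has a Lipschitz, radially decreasing steady state $\rho\leq b_0$ supported in $B_L$.
\end{lemma}

\begin{proof}
Since $m<2$, we can fix $b\in(0,b_0)$ so small that
\begin{equation}\label{eq:b}
P(b/2)+b\|U\|_1<P(b)<\epsilon/4.
\end{equation}
Define $\ell$ by $|B_\ell|=2/b$, and let $L>\ell$. Let $\mathcal K$ be the set of radially decreasing $\rho\in\mathcal P(\R^n)$ with $\rho\leq b\,1_{B_L}$. It is nonempty and convex, and it is compact in $L^1$ by Helly's selection theorem.

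For $\rho\in\mathcal K$ let $V:=(U-\epsilon\phi_L)*\rho$, which is Lipschitz because $k>1-n$. A convolution of nonnegative radially decreasing functions is radially decreasing, since by the layer cake formula it suffices to consider indicators of two balls. So $U*\rho$ and $V$ are radial and non-decreasing. Moreover,
\begin{equation}\label{eq:osc}
V(\ell)-V(0)\leq b\|U\|_1+\epsilon\|\nabla\phi\|_\infty\,\ell/L,\qquad V(L)-V(0)\geq\epsilon/4.
\end{equation}
The first bound holds because $-b\|U\|_1\leq U*\rho\leq0$. For the second, $(\phi_L*\rho)(0)\geq3/4$ by Chebyshev's integral inequality on $B_L$, while $(\phi_L*\rho)(L)\leq1/2$ because a ball with $0$ on its boundary lies in a half-space of $\rho$-mass $1/2$.

Define $T\rho:=P^{-1}\big((\lambda-V)_+\big)1_{B_L}$, where $\lambda$ is the unique constant giving unit mass. If $\rho_i\to\rho$ in $\mathcal K$, then $V_i\to V$ uniformly, since the $\rho_i$ are uniformly bounded and the potential is integrable. Also $|\lambda_i-\lambda|\leq\|V_i-V\|_\infty$. Thus $T:\mathcal K\to L^1$ is continuous.

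The density $T\rho$ is radially decreasing, so $T\rho(\ell)\leq|B_\ell|^{-1}=b/2$. If $L$ is large, independently of $\rho$, then \eqref{eq:b} and \eqref{eq:osc} give
\[
\lambda-V(0)\leq P(b/2)+V(\ell)-V(0)\leq P(b),\qquad\lambda-V(L)\leq P(b)-\epsilon/4<0.
\]
The first inequality says that $T\rho\leq b$, so $T$ maps $\mathcal K$ into itself. By Schauder's theorem, a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. Let $\rho=T\rho$. By the second inequality and the monotonicity of $V$, we have $P(\rho)=(\lambda-V)_+$ in all of $\R^n$. As $P^{-1}\in C^1([0,\infty))$, the density $\rho$ is Lipschitz, and $\nabla\rho^m=\rho\nabla P(\rho)=-\rho\nabla V$.
\end{proof}

\subsection{Infinitely many steady states}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:nonuniqueness}}}]
Choose $U_0$ satisfying (W1), with $U_0'=W_0'$ on $(0,R_0]$ and $U_0(r)=-e^{-r}$ for large $r$. Let $L_0=R_0$. Applying Lemma~\ref{lem:well} repeatedly, we find for each $j\geq1$ a radius $L_j\geq4L_{j-1}$ such that
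\[
U_j:=U_{j-1}-2^{-j}\phi_{L_j}
\]
has a radially decreasing steady state $\rho_j$ supported in $B_{L_j}$, with $\rho_j\leq\frac12|B_{L_{j-1}}|^{-1}$. These densities are distinct, since $\|\rho_{j+1}\|_\infty<|B_{L_j}|^{-1}\leq\|\rho_j\|_\infty$.

Let $U_\infty:=U_0-\sum_{j\geq1}2^{-j}\phi_{L_j}$. For each $j\geq0$, the difference $U_\infty-U_j$ is constant on $B_{2L_j}$. Hence $U_\infty$ is smooth away from $0$, and every $\rho_j$ is a steady state for it. Also $U_\infty'\geq U_0'>0$, and $U_\infty\in W^{1,\infty}(B_{R_0}^c)$. Finally, $W_0-U_\infty$ is constant on $B_{R_0}$, and adding this constant to $U_\infty$ gives $\widetilde W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.~H. Armitage and S.~J. Gardiner. \emph{Classical Potential Theory}. Springer, 2001.

\bibitem{BC} A.~Baernstein II and R.~C. Culverhouse. Majorization of sequences, sharp vector Khinchin inequalities, and bisubharmonic functions. \emph{Studia Math.} 152, 2002.

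\bibitem{BDF} M.~Burger, M.~Di Francesco, and M.~Franek. Stationary states of quadratic diffusion equations with long-range attraction. \emph{Commun. Math. Sci.} 11, 2013.

\bibitem{CCH} V.~Calvez, J.~A. Carrillo, and F.~Hoffmann. Uniqueness of stationary states for singular Keller--Segel type models. \emph{Nonlinear Anal.} 205:112222, 2021.

\bibitem{CHVY} J.~A. Carrillo, S.~Hittmeir, B.~Volzone, and Y.~Yao. Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics. \emph{Invent. Math.} 218, 2019. arXiv:1603.07767.

\bibitem{CHMV} J.~A. Carrillo, F.~Hoffmann, E.~Mainini, and B.~Volzone. Ground states in the diffusion-dominated regime. \emph{Calc. Var. Partial Differential Equations} 57, 2018. arXiv:1705.03519.

\bibitem{CGHMV} H.~Chan, M.~d.~M. Gonz\'alez, Y.~Huang, E.~Mainini, and B.~Volzone. Uniqueness of entire ground states for the fractional plasma problem. arXiv:2003.01093, 2020.

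\bibitem{DYY} M.~G. Delgadino, X.~Yan, and Y.~Yao. Uniqueness and non-uniqueness of steady states of aggregation-diffusion equations. \emph{Comm. Pure Appl. Math.} 75, 2022. Numbering refers to arXiv:1908.09782.

\bibitem{Deng} Y.~Deng. Quantitative stability of aggregation-diffusion under local attraction. arXiv:2610.07264, 2026.

\bibitem{Kaib} G.~Kaib. Stationary states of an aggregation equation with degenerate diffusion and bounded attractive potential. \emph{SIAM J. Math. Anal.} 49, 2017. arXiv:1604.07298.

\bibitem{KK} H.~K\"onig and S.~Kwapie\'n. Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors. \emph{Positivity} 5, 2001.

\bibitem{LY} E.~H. Lieb and H.-T. Yau. The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics. \emph{Comm. Math. Phys.} 112, 1987.

\bibitem{McCann} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128:153--179, 1997.

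\bibitem{Shu} R.~Shu. Equilibration of aggregation-diffusion equations with weak interaction forces. arXiv:2003.04230, 2020.

\end{thebibliography}

\end{document}
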